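# Probing colored glass via the recoil in $q\bar q$ photoproduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the distribution of the total transverse momentum $K$ of a photoproduced quark pair and its accompanying gluons, treating the nucleus as a color glass condensate. We first show that the second moment of $K$ factorizes exactly in terms of the Weizsäcker-Williams gluon distribution, for any quark mass and with no back-to-back approximation. We then solve for the whole distribution at high energy, with leading logarithms resummed at large $N_c$. It converges to a universal mixture of Lévy stable laws, whose index is $2\gamma_c\approx1.255$ in the McLerran-Venugopalan model. We obtain its momentum scale, including the normalization, and a bound on the rate of convergence.

## 1 Introduction

At small $x$, the gluons of a large nucleus can be described by a random classical field whose strength is set by the saturation scale $Q_s$ [1]. Gelis and Peshier proposed to measure this scale with quark pairs photoproduced in peripheral nuclear collisions [2]. They found a transverse momentum spectrum proportional to the Fourier transform $C(k)$ of a correlator of two Wilson lines, with a maximum near $Q_s$.

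This result has since been refined in two ways. First, the retarded amplitude used in [2] yields one-particle spectra [3], and the momentum of an observed pair requires four Wilson lines [4,5]. For a hard, nearly back-to-back pair, their correlator reduces to the Weizsäcker-Williams (WW) gluon distribution [5], up to power corrections [6]. Second, gluon radiation broadens the spectrum. Its effect is known at one loop [7], and Sudakov logarithms have been resummed in the back-to-back region [8].

Since radiation hides the signal, it has recently been proposed to measure instead the *recoil*, i.e. the vector sum of all transverse momenta in a rapidity window. Lin and Zhou studied it in transverse momentum dependent factorization [9], and Ke et al. with an event generator [10]. Much earlier, Kovner, Lublinsky and Weigert had expressed its distribution through a composite Wilson line and derived its evolution equations [11]. A fixed-order calculation for a quark-gluon system is in [12]. To our knowledge, the evolution equations of [11] have not been solved for this observable.

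In this paper we obtain two results for the recoil, which reduces to the momentum of the pair at lowest order.

The first is the sum rule (13). It gives access to the WW distribution with no correction in $Q_s/m$ or $K/m$, where $m$ is the quark mass. It holds at any $N_c$ and to all orders in the wave function of the photon.

The second and main result is the high-energy limit of the complete distribution, Eqs. (23), (33) and (35). The spectrum in $\ln K$ becomes a plateau followed by a power law. The knee between them moves with energy at the same exponential rate as the saturation scale. Lévy laws have also been found for the broadening of a single parton in a medium [13], which is a different observable with a different exponent.

Section 2 collects the correlators that we need. Section 3 relates the recoil to a forward amplitude and derives the sum rule. Section 4 solves the evolution at high energy, and section 5 treats the cross-section integrated above a threshold. We conclude in section 6. Two estimates are proved in the appendices.

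## 2 The color glass condensate

A fast quark crossing the nucleus at transverse position $\mathbf x$ is rotated by a Wilson line $U(\mathbf x)\in SU(N_c)$. We take the ensemble of Wilson lines to be homogeneous over a large area $\pi R^2$, and neglect edge effects. In a Gaussian model,

$$
\frac1{N_c}\langle{\rm Tr}\,U(\mathbf r)U^\dagger(0)\rangle=e^{-B(\mathbf r)},\quad
B(\mathbf r)=\int\!\frac{d^2k}{(2\pi)^2}f(k)(1-\cos\mathbf k\cdot\mathbf r),\quad
f(k)=\frac{2Q_s^{2\beta}}{(k^2+\Lambda^2)^{1+\beta}} .\tag{1}
$$

The value $\beta=1$ is the McLerran-Venugopalan (MV) model, with the definition of $Q_s$ used in [2]. We allow any $0<\beta\le1$, so as to include targets with an anomalous dimension.

For any ensemble, the WW distribution is, up to a conventional constant,

$$
G_{ij}(\mathbf l)=\int d^2r\,\cos(\mathbf l\cdot\mathbf r)\,g_{ij}(\mathbf r),\qquad
g_{ij}(\mathbf r)=\frac1{N_c}\langle{\rm Tr}\,\mathcal A_i(\mathbf r)\mathcal A_j(0)\rangle,\qquad
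\mathcal A_i=-iU^\dagger\partial_iU .\tag{2}
$$

In a Gaussian model, at any $N_c$, one has [5,14]

$$
g_{ij}=\partial_i\partial_jB\;\frac{1-e^{-B_A}}{B_A},\qquad B_A=\frac{C_A}{C_F}B .\tag{3}
$$

We also need the correlator of four lines at the corners of a parallelogram. With $\mathbf r=\mathbf x-\mathbf y$, it is

$$
Q(\mathbf r,\boldsymbol\Delta)=\frac1{N_c}\langle{\rm Tr}\,U(\mathbf x)U^\dagger(\mathbf y)U(\mathbf y+\boldsymbol\Delta)U^\dagger(\mathbf x+\boldsymbol\Delta)\rangle .\tag{4}
$$

Its Gaussian average at large $N_c$ is [5,15]

$$
Q=e^{-a}+(a-\lambda)\int_0^1dy\,e^{-ya-(1-y)b},\tag{5}
$$

where $a=2B(\mathbf r)$, $b=2B(\boldsymbol\Delta)$, and

$$
\lambda=a+b-B(\mathbf r+\boldsymbol\Delta)-B(\mathbf r-\boldsymbol\Delta)
=2\int\!\frac{d^2k}{(2\pi)^2}f(k)(1-\cos\mathbf k\cdot\mathbf r)(1-\cos\mathbf k\cdot\boldsymbol\Delta).\tag{6}
$$

## 3 Calculation of the recoil distribution

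### 3.1 Relation to a forward amplitude

We quote photon-nucleus cross-sections. Those for a peripheral collision follow on multiplying by the equivalent photon flux.

Let $\mathbf K$ be the total transverse momentum of all particles carrying more than a fraction $e^{-Y}$ of the photon's light-cone momentum. Slower modes are part of the nuclear ensemble. The spectrum at $\mathbf K\neq0$ is determined by

$$
D(\boldsymbol\Delta)=\int d^2K\,(1-\cos\mathbf K\cdot\boldsymbol\Delta)\frac{d\sigma}{d^2K}.\tag{7}
$$

We recall the argument of [11]. Let $|\gamma\rangle$ be the dressed photon and $\mathbf P$ the total transverse momentum operator of the retained modes, so that $\mathbf P|\gamma\rangle=0$. The evolution of these modes after the collision conserves $\mathbf P$. The eikonal scattering operator rotates each parton at its own position. Therefore

$$
\hat S[U]\hat S[U']=\hat S[UU'],\qquad
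e^{i\mathbf P\cdot\boldsymbol\Delta}\hat S[U]e^{-i\mathbf P\cdot\boldsymbol\Delta}=\hat S[U(\,\cdot+\boldsymbol\Delta)].\tag{8}
$$

With $V(\mathbf x)=U^\dagger(\mathbf x+\boldsymbol\Delta)U(\mathbf x)$, these relations give

$$
\langle\gamma|(\hat S^\dagger-1)e^{-i\mathbf P\cdot\boldsymbol\Delta}(\hat S-1)|\gamma\rangle
=\langle\gamma|\hat S[V]-\hat S^\dagger[U]-\hat S[U]+1|\gamma\rangle .
$$

Subtracting this from its value at $\boldsymbol\Delta=0$, taking the real part and averaging over the ensemble, one finds

$$
D(\boldsymbol\Delta)=\tfrac12\langle\sigma_{\rm tot}[V]\rangle .\tag{9}
$$

Here $\sigma_{\rm tot}[V]$ is the total cross-section in the field $V$.

### 3.2 The pair alone

If the photon contains only the pair, Eq. (9) becomes

$$
D=\pi R^2\!\int d^2r\,\omega(r)\,[1-{\rm Re}\,Q(\mathbf r,\boldsymbol\Delta)],\qquad
\omega(r)=\frac{N_c\alpha e_q^2m^2}{2\pi^2}\Big[\tfrac23K_1^2(mr)+K_0^2(mr)\Big].\tag{10}
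$$

The weight $\omega$ is the squared photon wave function [16], integrated over the momentum fraction of the quark. The corresponding impact factor is

$$
I_0(l)=2\!\int\! d^2r\,\omega(r)(1-\cos\mathbf l\cdot\mathbf r)
=\frac{N_c\alpha e_q^2}{3\pi}\left\{1+\frac{4(l^2-m^2)}{l\sqrt{l^2+4m^2}}\,{\rm artanh}\frac l{\sqrt{l^2+4m^2}}\right\}.\tag{11}
$$

With the photon flux removed, the spectrum of [2] is $\pi R^2C(K)I_0(K)/(2\pi)^2$. It agrees with Eq. (10) at first order in $f$, where $1-Q=\lambda$ and $C=f$.

### 3.3 Sum rule for the second moment

Let $\rho^a(\mathbf x)$ be the color charge density operator of the retained modes. Expanding Eq. (8) to first order in $\boldsymbol\Delta$ gives

$$
\hat S^\dagger P_i\hat S=P_i+\int d^2x\,\rho^a\mathcal A^a_i,
\qquad\text{hence}\qquad
P_i(\hat S-1)|\gamma\rangle=\hat S\int d^2x\,\rho^a\mathcal A_i^a\,|\gamma\rangle .\tag{12}
$$

The second moment of $\mathbf K$ is the scalar product of two such states. The unitary operator $\hat S$ cancels in this product, which leaves $\langle\gamma|(\int\rho^a\mathcal A_i^a)(\int\rho^b\mathcal A_j^b)|\gamma\rangle$.

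Compare this with the total cross-section in a weak field $U=e^{i\theta}$, which is $\langle\gamma|(\int\rho^a\theta^a)^2|\gamma\rangle$. Because the photon is a color singlet, its average has the form $\pi R^2\int d^2l\,I(\mathbf l)f(\mathbf l)/(2\pi)^2$, where $f$ is the Fourier transform of $\langle{\rm Tr}\,\theta\theta\rangle/N_c$. This defines the two-gluon impact factor $I$ to all orders in the wave function. The second moment is the same quadratic form with $\theta$ replaced by $\mathcal A_i$. Thus

$$
\boxed{\ \int d^2K\,K_iK_j\,\frac{d\sigma}{d^2K}=\pi R^2\int\frac{d^2l}{(2\pi)^2}\,I(\mathbf l)\,G_{ij}(\mathbf l)\ }\tag{13}
$$

This holds for any homogeneous ensemble for which the moment is finite. We have used neither Gaussian statistics, nor large $N_c$, nor a hierarchy between $m$, $K$ and $Q_s$. The photon may also be virtual or polarized.

For the pair alone, $I=I_0$. The formula of [2] therefore becomes exact for the second moment once $l^2C(l)$ is replaced by $G_{ii}(l)$. The one-loop correction to $I$ is the two-gluon limit of the known total cross-section [17].

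In the MV model, both sides of Eq. (13) diverge because of the Coulomb tail, but the effect of multiple scattering is finite. Cut off $f$ at large $k$, and let $d\sigma^{(1)}$ be the part of the pair spectrum linear in $f$. The right-hand side of the traced sum rule is $2\pi R^2\int d^2r\,\omega\,[g_{ii}(0)-g_{ii}(\mathbf r)]$. By Eq. (3), $g_{ii}(0)$ is linear in $f$, so that

$$
\int d^2K\,K^2\,\frac{d\sigma-d\sigma^{(1)}}{d^2K}
=2\pi R^2\!\int d^2r\,\omega(r)\,\nabla^2B\left[1-\frac{1-e^{-B_A}}{B_A}\right].\tag{14}
$$

The cutoff can now be removed by dominated convergence. Indeed, $|\nabla^2B|$ is bounded by a cutoff-independent multiple of $1+|\ln\Lambda r|$, and the bracket lies between $0$ and $B_A/2$. Eq. (14) gives the nuclear broadening at any $Q_s/m$. Its first term is of the double-scattering type studied in [18].

### 3.4 Soft gluons

We now take $N_c$ large and resum all powers of $t=\alpha_sN_cY/\pi$ at fixed coupling. The photon is then a cascade of color dipoles [19], and nuclear averages of products of traces factorize. By Eq. (9), each dipole contributes one factor of $Q$. This is the dipole limit of [11]:

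$$
D(\boldsymbol\Delta)=\pi R^2\!\int d^2r\,\omega(r)\,T_t(\mathbf r),\qquad
1-T_t(\mathbf r)=\mathbb E\prod_i[1-T_0(\mathbf r_i)],\qquad T_0=1-Q(\mathbf r,\boldsymbol\Delta).\tag{15}
$$

The average $\mathbb E$ is over the dipoles $\mathbf r_i$ that descend from $\mathbf r$ after a time $t$. Equivalently, $T_t$ solves the Balitsky-Kovchegov equation [20], with $\boldsymbol\Delta$ as a parameter:

$$
\partial_tT(\mathbf r)=\int\frac{d^2z}{2\pi}\frac{r^2}{z^2(\mathbf r-\mathbf z)^2}\Big[T(\mathbf z)+T(\mathbf r-\mathbf z)-T(\mathbf r)-T(\mathbf z)T(\mathbf r-\mathbf z)\Big].\tag{16}
$$

We denote this nonlinear evolution by $\mathcal B_t$, and use three of its properties.

First, its linearization $\mathcal P_th=\mathbb E\sum_ih(\mathbf r_i)$ is the BFKL evolution, and preserves positivity. For $0<{\rm Re}\,\gamma<1$, it multiplies $r^{2\gamma}e^{in\phi}$ by $e^{t\chi_n(\gamma)}$, where

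$$
\chi_n(\gamma)=2\psi(1)-\psi(\gamma+|n|/2)-\psi(1-\gamma+|n|/2),\qquad\chi\equiv\chi_0 .\tag{17}
$$

The cascade contains infinitely many tiny dipoles. All the functions below are bounded by sums of such powers, so the sums over dipoles have finite means and the products converge.

Second, $|\prod x_i-\prod y_i|\le\sum|x_i-y_i|$ for numbers in $[0,1]$. For initial conditions with values in $[0,1]$, this gives

$$
|\mathcal B_th-\mathcal B_th'|\le\mathcal P_t|h-h'|,\qquad\text{and in particular}\quad 0\le\mathcal B_th\le\mathcal P_th .\tag{18}
$$

Third, let $-\mathcal N[T]$ be the quadratic term of Eq. (16). The integral form of that equation is

$$
T_t=\mathcal P_tT_0-\int_0^tds\,\mathcal P_{t-s}\,\mathcal N[T_s].\tag{19}
$$

The map $\mathcal N$ is increasing on nonnegative functions. For $0<\gamma<1/2$,

$$
\mathcal N[r^{2\gamma}]=c_\gamma r^{4\gamma},\qquad
c_\gamma=\frac{\Gamma(\gamma)^2\,\Gamma(1-2\gamma)}{2\,\Gamma(1-\gamma)^2\,\Gamma(2\gamma)} .\tag{20}
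$$

## 4 $K$ spectrum at high energy

We keep the nuclear ensemble (1) fixed and let $t\to\infty$. This corresponds to raising the photon energy while keeping the edge of the window fixed in the rest frame of the nucleus.

The usual travelling-wave results [21] do not apply directly, because they hold for a fixed initial condition. Here the relevant $\Delta$ decreases exponentially with $t$, and so does $T_0$.

### 4.1 Exponents and momentum scale

From now on, $\gamma\in(0,\beta)$ is the solution of

$$
\chi(\gamma)+(\beta-\gamma)\chi'(\gamma)=0,\qquad
\text{and we set}\quad v=-\chi'(\gamma),\quad\mu=2(\beta-\gamma).\tag{21}
$$

The left-hand side has derivative $(\beta-\gamma)\chi''>0$. It tends to $-\infty$ at $\gamma=0$ and is positive near $\gamma=\beta$, so the solution exists and is unique. We write $\chi$ and $\chi''$ for the values at this point.

For $\beta=1$, the symmetry $\chi(\gamma)=\chi(1-\gamma)$ gives $\gamma=1-\gamma_c$ and $\mu=2\gamma_c$. Here $\gamma_c\approx0.6275$ is the usual saturation exponent, defined by $\chi(\gamma_c)=\gamma_c\chi'(\gamma_c)$ [21]. Lowering $\beta$ lowers $\gamma$, so that $\gamma<3/8$ in all cases. It follows that

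$$
\eta\equiv2\chi(\gamma)-\chi(2\gamma)>0 .\tag{22}
$$

Indeed, if $\gamma\le1/4$ then $\chi(2\gamma)<\chi(\gamma)$. Otherwise $\chi(2\gamma)<\chi(3/4)=6\ln2$, while $2\chi(\gamma)\ge8\ln2$.

We define the momentum $K_Y$ by

$$
\boxed{\ K_Y^{\mu}=\frac{M(\gamma)M(\beta-\gamma)}{\pi}\,\frac{Q_s^{2\beta}}{m^{2\gamma}}\,\frac{e^{t\chi}}{\sqrt{2\pi\chi''t}},\qquad
M(\gamma)=\frac{4^{-\gamma}\,\Gamma(1-\gamma)}{\gamma\,\Gamma(1+\gamma)}\ }\tag{23}
$$

Set $\boldsymbol\Delta=\mathbf x/K_Y$, with $|\mathbf x|$ in a fixed compact subinterval of $(0,\infty)$, and introduce

$$
w(r)=(mr)^{2\gamma}|\mathbf x|^\mu,\qquad\xi_s(r)=\ln(r^2/\Delta^2)-vs .\tag{24}
$$

Since $2\chi/\mu=v$, we have $\xi_t=\ln(m^2r^2)+O(\ln t)$. Below, $t$ is large, and $c$ denotes constants that do not depend on $\mathbf r$ or on any of the times.

Appendix A shows that $0\le T_0\le1$. Appendix B shows that the linear solution $u_s=\mathcal P_sT_0$ obeys, for all $\mathbf r$,

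$$
u_s\le c\sqrt{\frac t{1+s}}\;e^{-(t-s)\chi}\,w\qquad(0\le s\le t),\tag{25}
$$

$$
\big|u_{t-\tau}-e^{-\tau\chi}w\big|\le c\,e^{-\tau\chi}w\;\frac{1+\tau+\xi_{t-\tau}^2}{t}\qquad(0\le\tau\le t/2).\tag{26}
$$

### 4.2 The limiting profile

The following construction adapts the additive martingale of branching random walks [22] to the dipole cascade. Define

$$
\Phi_\tau(w)=\mathcal B_\tau\big[1-\exp(-e^{-\tau\chi}w)\big]=1-\mathbb E\,e^{-wW_\tau},\qquad
W_\tau=e^{-\tau\chi}\sum_i(r_i/r)^{2\gamma}.\tag{27}
$$

By scale invariance, the distribution of $W_\tau$ does not depend on $\mathbf r$.

By Eq. (18), this solution is at most $e^{-(\tau-s)\chi}w$ at the intermediate time $s$. Inserting this bound in Eq. (19), and using $y-y^2/2\le1-e^{-y}\le y$, we find

$$
0\le w-\Phi_\tau(w)\le\tfrac12e^{-\eta\tau}w^2+c_\gamma w^2\!\int_0^\tau\! ds\,e^{-\eta s}\le c_2w^2,\qquad c_2=\tfrac12+\frac{c_\gamma}\eta .\tag{28}
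$$

Thus $\Phi_{\tau'}(y)$ and $1-e^{-y}$ differ by at most $c_2y^2$. Since $\Phi_{\tau+\tau'}(w)=\mathcal B_\tau[\Phi_{\tau'}(e^{-\tau\chi}w)]$, Eq. (18) gives

$$
|\Phi_{\tau+\tau'}(w)-\Phi_\tau(w)|\le c_2\,e^{-\eta\tau}w^2 .
$$

Hence $\Phi_\tau$ converges to a function $\Phi$ that satisfies

$$
\Phi(w)=\mathcal B_\tau[\Phi(e^{-\tau\chi}w)],\qquad0\le w-\Phi(w)\le c_2w^2 .\tag{29}
$$

The same comparison shows that $\Phi$ is the only solution with values in $[0,1]$ and $\Phi=w+O(w^2)$. It is a travelling wave of Eq. (16) with exponent $\gamma$, and moves faster than the usual saturation front.

By the continuity theorem for Laplace transforms, there is a random variable $W\ge0$ such that

$$
\Phi(w)=1-\mathbb E\,e^{-wW},\qquad\mathbb E\,W=1,\qquad\mathbb E\,W^2=2c_\gamma/\eta .\tag{30}
$$

The second moment follows by applying Eq. (19) to this wave, letting $\tau\to\infty$, dividing by $w^2$ and letting $w\to0$.

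Moreover, $W>0$ with probability one. To see this, let $q={\rm Prob}(W=0)=1-\Phi(\infty)$. Write Eq. (29) in the product form (15), keep only two factors, and let $w\to\infty$. This gives $q\le q^2$. Since $\mathbb E\,W=1$ excludes $q=1$, we have $q=0$.

### 4.3 Convergence

We first control the nonlinear term up to the time $s=t-\tau\ge t/2$. Using $T\le u$ and Eq. (25) in Eq. (19), we obtain

$$
0\le u_s-T_s\le c\,e^{-2\tau\chi}w^2\int_0^sds'\,\frac{t}{1+s-s'}\,e^{-\eta s'}\le c\,e^{-2\tau\chi}w^2 .
$$

The last step uses $t/(1+s-s')\le2(1+s')$. Together with Eqs. (26) and (29), this yields

$$
\big|T_{t-\tau}-\Phi(e^{-\tau\chi}w)\big|\le c\,e^{-2\tau\chi}w^2+c\,e^{-\tau\chi}w\,\frac{1+\tau+\xi_{t-\tau}^2}t .\tag{31}
$$

We now evolve both functions on the left over the remaining time $\tau$. They become $T_t$ and $\Phi(w)$. By Eq. (18), their difference is bounded by $\mathcal P_\tau$ applied to the right-hand side.

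Differentiating $\mathcal P_\tau r^{2\gamma}=e^{\tau\chi(\gamma)}r^{2\gamma}$ twice with respect to $\gamma$ shows that

$$
\mathcal P_\tau[w\,\xi_{t-\tau}^2]=e^{\tau\chi}\,w\,(\xi_t^2+\chi''\tau).
$$

The difference is therefore at most $c\,e^{-\eta\tau}w^2+c\,w(1+\tau+\xi_t^2)/t$. The choice $\tau=\eta^{-1}\ln t$ gives, for all $\mathbf r$,

$$
|T_t(\mathbf r)-\Phi(w)|\le\frac ct\Big[w^2+w\big(\ln^2t+\ln^2mr\big)\Big].\tag{32}
$$

The weight $\omega$ behaves as $r^{-2}$ at small $r$ and decays exponentially at large $r$, so this bound can be integrated against it. We arrive at our main result:

$$
\boxed{\ \int d^2K\Big(1-\cos\frac{\mathbf K\cdot\mathbf x}{K_Y}\Big)\frac{d\sigma}{d^2K}
=\pi R^2\left[\int d^2r\,\omega(r)\,\Phi\big((mr)^{2\gamma}|\mathbf x|^\mu\big)+O\Big(\frac{\ln^2t}t\Big)\right]}\tag{33}
$$

The integral on the right does not depend on $Q_s$, $\Lambda$ or $m$.

### 4.4 Interpretation and assumptions

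As a function of $\boldsymbol\Delta$, $Q$ is the autocorrelation of the matrix $U(\mathbf x)U^\dagger(\mathbf y)$ under translations. It is therefore the characteristic function of a probability distribution. Products and averages preserve this property, so $1-T_t(\mathbf r)$ is also a characteristic function: that of the recoil of a dipole $\mathbf r$.

Let $\mathbf L$ be an isotropic stable vector, independent of $W$, with $\mathbb E\,e^{i\mathbf L\cdot\mathbf x}=e^{-|\mathbf x|^\mu}$. Eqs. (30) and (32) state that, in distribution,

$$
\mathbf K/K_Y\ \longrightarrow\ \big[(mr)^{2\gamma}\,W\big]^{1/\mu}\,\mathbf L .\tag{34}
$$

The index has a simple meaning. Near $K_Y$, the number of dipoles that can receive a kick $K$ grows as $K^{2\gamma}$, and the probability of such a kick falls as $K^{-2\beta}$. The recoil is thus a sum of kicks with a tail $K^{-\mu}$. The variable $W$ records the fluctuations of the early part of the cascade.

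The assumptions behind Eq. (33) are:

- eikonal scattering, with the window defined by light-cone momentum;
- a homogeneous nucleus with the Gaussian distribution (1);
- large $N_c$, fixed coupling and leading logarithmic accuracy;
- the limit $t\to\infty$ taken after these approximations.

No relation between $m$, $Q_s$ and $\Lambda$ is required.

## 5 Integrated cross-section

Consider the cross-section for $K>\kappa K_Y$, at fixed $\kappa>0$. The average of $1-\cos\mathbf k\cdot\mathbf x$ over $1\le|\mathbf x|\le2$ has a positive lower bound for $k\ge\kappa$. Since $T_t\le c\,w$ by Eq. (25), the probability that a dipole $\mathbf r$ exceeds the threshold is at most $c\,(mr)^{2\gamma}$.

Dominated convergence then allows us to integrate Eq. (34) over $\mathbf r$:

$$
\lim_{t\to\infty}\frac{\sigma(K>\kappa K_Y)}{\pi R^2}=\Sigma(\kappa)\equiv\int d^2r\,\omega(r)\,{\rm Prob}\big[(mr)^{2\gamma}WL^\mu>\kappa^\mu\big].\tag{35}
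$$

Both limits of $\Sigma$ can be found in closed form.

### 5.1 Large threshold

The isotropic stable law has the tail ${\rm Prob}(L>\ell)\simeq2^\mu\,\Gamma(1+\mu/2)\,\ell^{-\mu}/\Gamma(1-\mu/2)$, and this probability is bounded by $c\,\ell^{-\mu}$ for all $\ell$. We may therefore take the limit under the integral. We use $\mathbb E\,W=1$ and

$$
\int_0^\infty dy\,y^{1+2\gamma}K_n^2(y)=\frac{2^{2\gamma-1}\,\Gamma(1+\gamma)^2\,\Gamma(1+\gamma+n)\,\Gamma(1+\gamma-n)}{\Gamma(2+2\gamma)}
$$

for $n=0,1$. The result is

$$
\Sigma(\kappa)\simeq\frac{N_c\alpha e_q^2}{\pi}\;\frac{2^\mu\,\Gamma(1+\mu/2)}{\Gamma(1-\mu/2)}\;\frac{4^\gamma(2+5\gamma)\,\Gamma(1+\gamma)^4}{6\gamma\,\Gamma(2+2\gamma)}\;\kappa^{-\mu}\qquad(\kappa\to\infty).\tag{36}
$$

### 5.2 Small threshold

At fixed $W$ and $L$, the condition in Eq. (35) is $r>r_0$, with $mr_0=(\kappa^\mu/WL^\mu)^{1/2\gamma}$. Hence

$$
-\kappa\,\Sigma'(\kappa)=\frac{\pi\mu}\gamma\,\mathbb E\,[r_0^2\,\omega(r_0)] .
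$$

The function $r^2\omega(r)$ is bounded, and tends to $N_c\alpha e_q^2/3\pi^2$ as $r\to0$. Since $W>0$ and $L>0$ almost surely,

$$
-\kappa\,\Sigma'(\kappa)\longrightarrow\frac{N_c\alpha e_q^2}{\pi}\,\frac{\mu}{3\gamma}\qquad(\kappa\to0).\tag{37}
$$

The limiting $d\sigma/dK$ thus behaves as $1/K$ below $K_Y$. This differs from the spectrum of [2], which vanishes at small momentum. The feature that marks the scale is now a knee.

### 5.3 Values in the MV model

For $\beta=1$, one has $M(\gamma)M(1-\gamma)=1/[4\gamma_c^2(1-\gamma_c)^2]$. With the standard values $v\approx4.883$ and $\chi''\approx48.5$, our formulas give $\mu\approx1.255$, $\mathbb E\,W^2\approx3.9$, and

$$
K_Y^2\approx m^2\left[\frac{Q_s^2}{12.0\,m^2\sqrt t}\right]^{1/\gamma_c}e^{vt},\qquad
\Sigma(\kappa)\approx\frac{N_c\alpha e_q^2}\pi\times
\begin{cases}1.12\,\ln(1/\kappa),&\kappa\to0,\\[2pt]1.01\,\kappa^{-1.255},&\kappa\to\infty .\end{cases}\tag{38}
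$$

The saturation scale of a nucleus evolved over the same interval obeys $Q_s^2(Y)\propto t^{-3/(2\gamma_c)}e^{vt}$ [21]. The knee has the same exponential rate, and the ratio $K_Y^2/Q_s^2(Y)$ grows as $t^{1/\gamma_c}$.

If the initial $Q_s^2$ scales as $A^{1/3}$, then $K_Y^2\propto A^{1/(3\gamma_c)}\approx A^{0.53}$. The infrared cutoff $\Lambda$ has dropped out, even from the normalization.

## 6 Conclusion

We have extended the transverse momentum spectrum of [2] to the recoil of the pair together with its radiation. The second moment of the recoil is exactly linear in the WW distribution, so this distribution can be probed outside the back-to-back region. At high energy, the whole spectrum takes a universal non-Gaussian shape, and the nuclear density enters only through the explicit scale $K_Y$.

The two results have different ranges of validity. The sum rule needs only eikonal scattering on a homogeneous target. The scaling law is an asymptotic statement about leading logarithmic evolution, and our error bound decreases slowly, so Eq. (38) is not a quantitative prediction for present colliders. We have not treated running coupling, or a window for which the nucleus also evolves over a large rapidity interval.

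## A Short-distance form of $Q$

Let $\mathcal E$ be the integral over $y$ in Eq. (5). Using $1-e^{-a}=a\int_0^1dy\,e^{-ya}$, we have

$$
T_0=\lambda\,\mathcal E+a\int_0^1dy\,e^{-ya}\big(1-e^{-(1-y)b}\big).\tag{A1}
$$

The second term lies between $0$ and $\min(b,ab/2)$. Eq. (6) gives $0\le\lambda\le2\min(a,b)$, and we also have $0\le1-\mathcal E\le(a+b)/2$. Consequently,

$$
0\le T_0\le3b,\qquad|T_0-\lambda|\le2ab .\tag{A2}
$$

In particular, $T_0\in[0,1]$ for all $\mathbf r$ once $\Delta$ is small.

We now use $1-\cos y\le2|y|^p$ for $0\le p\le2$. It implies $B(\mathbf r)\le c\,r^p$ for $0\le p<2\beta$, and therefore $ab\le c\,r^{2\gamma}\Delta^{2\beta-\gamma}$.

Let $\lambda_0$ be the integral (6) with $f$ replaced by $f_0=2Q_s^{2\beta}k^{-2-2\beta}$. Since $0\le f_0-f\le f_0\min(1,2\Lambda^2/k^2)$, the same inequality gives

$$
0\le\lambda_0-\lambda\le c\,r^{2\gamma}\Delta^{2\beta-\gamma}\int_0^\infty dk\,k^{\gamma-1}\min(1,2\Lambda^2/k^2).
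$$

The integral converges. As $2\beta-\gamma=\mu+\gamma$, we conclude that, for all $\mathbf r$,

$$
|T_0-\lambda_0|\le c\,r^{2\gamma}\Delta^{\mu+\gamma}.\tag{A3}
$$

## B Asymptotic expansion of the linear solution

For even $n$ and $0<{\rm Re}\,z<1$, a standard Bessel integral gives

$$
M_n(z)\equiv\int d\ln y^2\int\frac{d\phi}{2\pi}\,y^{-2z}e^{-in\phi}\,[1-\cos(y\cos\phi)]
=-(-1)^{n/2}\,4^{-z}\,\frac{\Gamma(|n|/2-z)}{\Gamma(|n|/2+1+z)} .\tag{B1}
$$

The odd harmonics vanish, and $M_0$ is the function $M$ of Eq. (23).

The integral defining $\lambda_0$ is a convolution in the variables $\ln k^2$ and $\phi_k$. Let $\phi$ be the angle between $\mathbf r$ and $\boldsymbol\Delta$. Taking the transform and applying Eq. (17), we obtain

$$
\mathcal P_s\lambda_0=\frac{Q_s^{2\beta}}\pi\,r^{2\gamma}\Delta^\mu e^{s\chi}J_s,\qquad
J_s=\sum_{n\ \rm even}\int\frac{d\nu}{2\pi}\,F_n(\nu)\,e^{in\phi+i\nu\xi_s+sh_n(\nu)},\tag{B2}
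$$

where

$$
F_n(\nu)=M_n(\gamma+i\nu)M_n(\beta-\gamma-i\nu),\qquad h_n(\nu)=\chi_n(\gamma+i\nu)-\chi+iv\nu .
$$

By Stirling's formula, $|F_n(\nu)|\le c\,(1+|n|+|\nu|)^{-2-2\beta}$. The sum and the integral therefore converge absolutely, even at $s=0$.

For $p>0$, the series representation of $\psi$ shows that ${\rm Re}\,\psi(p+i\nu)$ increases with $|\nu|$, and that $\psi(p)$ increases with $p$. It follows that ${\rm Re}\,h_n(\nu)\le-c\min(1,n^2+\nu^2)$ with $c>0$. Hence

$$
|J_s|\le c\,(1+s)^{-1/2}.\tag{B3}
$$

The terms with $n\neq0$ and the region $|\nu|>1$ contribute $O(e^{-cs})$, uniformly in $\xi_s$ and $\phi$. In the remaining integral, $h_0=-\chi''\nu^2/2+O(\nu^3)$. We write $e^{i\nu\xi_s}=1+i\nu\xi_s+O(\nu^2\xi_s^2)$ and apply Laplace's method:

- the first term gives $F_0(0)/\sqrt{2\pi\chi''s}+O(s^{-3/2})$;
- the second gives $O(|\xi_s|\,s^{-3/2})$, because its leading part is odd in $\nu$;
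- the third gives $O(\xi_s^2\,s^{-3/2})$.

Thus, uniformly in $\mathbf r$ and for $s\ge1$,

$$
J_s=\frac{M(\gamma)M(\beta-\gamma)}{\sqrt{2\pi\chi''s}}\left[1+O\Big(\frac{1+\xi_s^2}s\Big)\right].\tag{B4}
$$

Finally, Eq. (A3) and the positivity of $\mathcal P_s$ give

$$
|u_s-\mathcal P_s\lambda_0|\le c\,r^{2\gamma}\Delta^{\mu+\gamma}e^{s\chi}\le c\,\sqrt t\,\Delta^\gamma\,e^{-(t-s)\chi}\,w .
$$

Since $\Delta$ is exponentially small in $t$, we have $\sqrt t\,\Delta^\gamma\le1/t$ at large $t$. With the definition (23), Eq. (B3) then gives Eq. (25). Eq. (B4), together with $\sqrt{t/(t-\tau)}=1+O(\tau/t)$, gives Eq. (26).
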